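\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\setlist[enumerate]{label=(\alph*), itemsep=0ex, leftmargin=5ex}

\begin{document}
\begin{center}
\large\textbf{Null controllability of the heat equation of a killed L\'evy process}\\[1.5ex]
\normalsize Claude. Autonomous unpublished manuscript
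\end{center}

\begin{abstract}
For every real L\'evy process that hits points, the heat equation of the process killed outside a bounded open set is shown to be null controllable from any neighborhood of the boundary. If the paths have unbounded variation, the control time is arbitrary. No symmetry or regularity of the L\'evy measure is assumed. For stable processes with any skewness and drift, hitting points is also necessary. In particular, the asymmetric Cauchy equation is null controllable although the symmetric one is not. In dimension $d$, null controllability holds in any time, on any bounded open set, whenever the $d$-th root of the supremum of the transition density is integrable at time zero. In this generality the control cannot be kept away from any part of the boundary of an interval.
\end{abstract}

\section{Introduction}

Let $X=(X_t)_{t\ge0}$ be a L\'evy process in $\R^d$ with $X_0=0$, generator $\mathcal L$, and exponent $\Psi$, so that $\E e^{\ii\xi\cdot X_t}=e^{-t\Psi(\xi)}$. For a bounded open set $D$, put
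\[
\tau_D(x)=\inf\{t\ge0: x+X_t\notin D\},\qquad
P^D_t\varphi(x)=\E[\varphi(x+X_t);\,t<\tau_D(x)].
\]
Then $(P^D_t)$ is a strongly continuous contraction semigroup on $L^2(D)$. Functions on $D$ are extended by zero, and $P^D_t$ acts on $L^2(\R^d)$ by ignoring values outside $D$. Function spaces are complex, and $\|\cdot\|$ is the $L^2$ norm or the operator norm.

Given a bounded open set $\Omega$ and a measurable $\omega\subset\Omega$, consider
\begin{equation}\label{e:heat}
\partial_t y=\mathcal Ly+\one_\omega f\ \text{ in }\Omega,\qquad
y=0\ \text{ in }\Omega^c,\qquad y(0)=y_0,
\end{equation}
whose solution is $y(t)=P^\Omega_ty_0+\int_0^tP^\Omega_{t-s}(\one_\omega f(s))\dd s$. The equation is \emph{null controllable from $\omega$ in time $T$} if for each $y_0\in L^2(\Omega)$ there is $f\in L^2((0,T)\times\omega)$ with $y(T)=0$. Our control sets are the collars
\[
\omega_\epsilon=\{x\in\Omega:\dist(x,\Omega^c)<\epsilon\},\qquad\epsilon>0.
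\]

For which processes is \eqref{e:heat} null controllable? The Brownian case is classical \cite{LR}. For the fractional Laplacian $\mathcal L=-(-\Delta)^{\alpha/2}$ on an interval, null controllability from a subinterval holds if and only if $\alpha>1$ \cite{BH}. The same threshold occurs for exterior controls \cite{WZ} and for powers of the Dirichlet Laplacian \cite{MZ}. In higher dimensions, with $\alpha>1$ and a regular domain, control from a collar is reported in \cite{BWZ1}, and control through singular data on part of the boundary is proved in \cite{BWZ2}. These results rest on eigenvalue asymptotics or on the fractional Pohozaev identity. A second line of work treats the Laplacian plus a bounded integral operator, assuming that the kernel is analytic or that no eigenfunction of the adjoint vanishes on $\omega$ \cite{FLZ, ELT, Olive}. On the whole space, where the semigroup is a Fourier multiplier, there are results under growth conditions on $\Re\Psi$ \cite{GMS}.

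The survey \cite{CCEM} lists general nonlocal kernels among the open questions of the subject. For a general L\'evy process killed outside a bounded set, none of the above tools is available. The semigroup need not be self-adjoint or analytic, there is no scaling, and unique continuation can fail \cite{BS}. As far as we know, the question has been open even for skewed stable processes on an interval.

On the line, our answer is in terms of Kesten's condition
\begin{equation}\label{e:Kesten}
\int_\R\Re\frac1{1+\Psi(\xi)}\dd\xi<\infty .
\end{equation}
It holds if and only if $X$ \emph{hits points}, meaning that the points visited with positive probability form a set of positive Lebesgue measure. It is also equivalent to the measures $\int_0^\infty e^{-qt}\,\mathbb P\{X_t\in\cdot\}\dd t$, $q>0$, having bounded densities $u^q$ (\cite{Kesten, Bret}; see \cite{Sato}, Section 43). Under \eqref{e:Kesten}, define
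\[
\theta(X)=\lim_{q\to\infty}\|u^q\|_\infty<\infty .
\]
The limit exists by monotonicity.

\begin{theorem}\label{t:line}
Let $\Omega\subset\R$ be bounded and open, and let $\epsilon>0$. There is $K=K(\Omega,\epsilon)<\infty$ such that for every L\'evy process $X$ that hits points, \eqref{e:heat} is null controllable from $\omega_\epsilon$ in any time $T>K\theta(X)$. If in addition $X$ has unbounded variation, then $\theta(X)=0$, so any $T>0$ is allowed.
\end{theorem}

Within the stable family, the condition is necessary as well. Recall that for $0<\alpha\le2$, $c>0$, $\beta\in[-1,1]$, and $b\in\R$, the stable exponent is
\[
\Psi(\xi)=-\ii b\xi+
\begin{cases}
c|\xi|^\alpha\,[1-\ii\beta\tan(\pi\alpha/2)\sgn\xi]&\text{if }\alpha\ne1,\\
c|\xi|\,[1+\ii\beta(2/\pi)\log|\xi|\,\sgn\xi]&\text{if }\alpha=1 .
\end{cases}
\]

\begin{cor}\label{c:stable}
Let $X$ be stable, $\Omega=(0,1)$, and $\omega=\omega_\epsilon$ with $0<\epsilon<1/2$. Then \eqref{e:heat} is null controllable in some time if and only if $X$ hits points. More precisely:
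\begin{enumerate}
\item if $\alpha>1$, or if $\alpha=1$ and $\beta\ne0$, it is null controllable in every time;
\item if $\alpha<1$ and $b\ne0$, it is null controllable for large $T$, but not for $T<(1-2\epsilon)/|b|$;
\item in all other cases, it is not null controllable in any time.
\end{enumerate}
\end{cor}

Thus the threshold $\alpha>1$ does not survive the loss of symmetry. All Cauchy processes have the same dissipation $\Re\Psi(\xi)=c|\xi|$, yet any nonzero skewness makes the equation null controllable in arbitrarily small time.

In higher dimensions there is a criterion in terms of the transition density.

\begin{theorem}\label{t:space}
Let $d\ge1$. Suppose that each $X_t$, $t>0$, has a bounded density $p_t$, and that
\begin{equation}\label{e:density}
\int_0^1\|p_t\|_\infty^{1/d}\dd t<\infty .
\end{equation}
Then for every bounded open $\Omega\subset\R^d$ and $\epsilon>0$, \eqref{e:heat} is null controllable from $\omega_\epsilon$ in every time $T>0$. If $\|p_t\|_\infty=O(t^{-d/\alpha})$ as $t\to0$, with $1<\alpha\le2$, then for $T\le1$ the control can be chosen with $\|f\|\le\exp(CT^{-1/(\alpha-1)})\|y_0\|$, where $C$ does not depend on $T$ or $y_0$.
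\end{theorem}

By Fourier inversion, \eqref{e:density} holds if $\Re\Psi(\xi)\ge c|\xi|(\log|\xi|)^{1+\eta}$ for large $|\xi|$ and some $c,\eta>0$. This covers every nondegenerate stable process of index $\alpha>1$, however singular or asymmetric its spectral measure, as well as its sum with any independent L\'evy process. Nothing is required of $\partial\Omega$.

For the fractional Laplacian, the works cited above allow smaller control sets than a collar. For general processes this is not possible, as the next result and its mirror image show.

\begin{prop}\label{p:collar}
Let $\Omega=(0,1)$ and $\omega=(r,1)$ with $0<r<1$. There is a sum of a Brownian motion and an independent compound Poisson process with bounded L\'evy density for which \eqref{e:heat} is not null controllable in any time.
\end{prop}

\begin{remark}
1) Theorem \ref{t:line} has no converse valid for all L\'evy processes. For a Poisson process with jump size $a<\epsilon$ on $(0,1)$, the equation splits along the cosets of $a\Z$ into finite chains of ordinary differential equations. Each chain is controlled at its last site and satisfies Kalman's rank condition.

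2) The proofs combine two ingredients. First, if a solution is small in the collar, then its small translates almost solve the equation in a smaller set. They therefore lie close to a space of low dimension, whereas translates of a compactly supported function are quantitatively independent. Playing independence of translates against compactness goes back to Amrein and Berthier \cite{AB}. This step yields Theorem \ref{t:space} through the iteration of Lebeau and Robbiano \cite{LR}, in the telescoping form of Miller \cite{Miller}; see \cite{DM} for logarithmic refinements of that iteration. For Theorem \ref{t:line}, the time intervals of such an iteration need not be summable. The second ingredient replaces the iteration by a decomposition through bounded holomorphic functions of the generator. It uses Blaschke products as in the theory of exponential sums \cite{Schwartz}, and an explicit instance of Sarason's interpolation \cite{Sarason}.
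\end{remark}

Section \ref{s:general} contains the estimates on translates and on resolvents. Section \ref{s:proof} proves the results above from an abstract observability criterion, which is established in Section \ref{s:abstract}.

\section{Some general results}\label{s:general}

\subsection{Preliminaries on operators}

The adjoint of $P^\Omega_t$ is the killed semigroup of $-X$ (\cite{Bertoin}, Theorem II.5). By duality (\cite{TW}, Section 11.2), the equation for $-X$ is null controllable in time $T$, with $\|f\|^2\le C\|y_0\|^2$, if and only if
\begin{equation}\label{e:obs}
\|P^\Omega_T\varphi\|^2\le C\int_0^T\|\one_\omega P^\Omega_t\varphi\|^2\dd t,\qquad\varphi\in L^2(\Omega).
\end{equation}
Null controllability in time $T$ always implies \eqref{e:obs} for some $C$, and \eqref{e:obs} persists when $T$ is increased. All our statements are unchanged when $X$ is replaced by $-X$, so it suffices to prove or disprove \eqref{e:obs}.

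For a compact operator $V$, let $\mu_1(V)\ge\mu_2(V)\ge\cdots$ be its singular values and $\|V\|_\HS$ its Hilbert--Schmidt norm. Horn's inequality $\prod_{j\le m}\mu_j(VW)\le\prod_{j\le m}\mu_j(V)\mu_j(W)$ (\cite{GK}, Section II.4) and the inequality of arithmetic and geometric means give
\begin{equation}\label{e:Horn}
\mu_m(V^k)\le\Big(\prod_{j\le m}\mu_j(V)\Big)^{k/m}\le\big(\|V\|_\HS^2/m\big)^{k/2}.
\end{equation}

Write $\Re V=(V+V^*)/2$. Let $R_z=(z-A)^{-1}$ be the resolvent of a contraction semigroup, with $\Re z>0$. Dissipativity of $A$ gives $\Re\langle R_zf,f\rangle\ge(\Re z)\|R_zf\|^2$. Hence
\begin{equation}\label{e:HS}
\Re R_z\ge0,\qquad(\Re z)\|R_z\|_\HS^2\le\tr\Re R_z .
\end{equation}

\subsection{Translates of a killed solution}

Fix $\Omega\subset\R^d$ and $\epsilon>0$. Write $\omega=\omega_\epsilon$ and $w^h(x)=w(x+h)$, and set
\[
J=\{x:\dist(x,\Omega^c)>\epsilon/2\},\qquad Q=[0,\ell)^d,\qquad\ell=\frac{\epsilon}{3\sqrt d}.
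\]
For $h\in Q$, we have $J+h\subset\Omega$ and $J^c+h\subset\omega\cup\Omega^c$.

\begin{lemma}\label{l:compare}
Let $X$ be any L\'evy process and $\varphi\in L^2(\Omega)$. Put $\rho_h(t)=(P^\Omega_t\varphi)^h-P^J_t(\varphi^h)$. Then for $q\ge0$ and $0<T\le\infty$,
\[
\int_Q\int_0^Te^{-2qt}\|\rho_h(t)\|^2\dd t\dd h
\le|\Omega-Q|\int_0^Te^{-2qt}\|\one_\omega P^\Omega_t\varphi\|^2\dd t ,
\]
where $\Omega-Q=\{x-h:x\in\Omega,\ h\in Q\}$.
\end{lemma}

\begin{proof}
By approximation we may take $T<\infty$ and $\varphi$ bounded and Borel. Let $v(t,\cdot)=\one_\omega P^\Omega_t\varphi$. Fix $x\in\R^d$ and put $\tau=\tau_J(x)$. Before time $\tau$ the path $x+h+X$ stays in $\Omega$. At time $\tau$ it lies in $\omega\cup\Omega^c$, where $P_t^\Omega\varphi$ agrees with $v(t,\cdot)$. The strong Markov property gives
\[
\rho_h(t,x)=\E[v(t-\tau,\,x+X_\tau+h);\,\tau\le t].
\]
The pair $(\tau,X_\tau)$ does not depend on $h$. So by Jensen's inequality and Fubini's theorem,
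\[
\int_Q\int_0^Te^{-2qt}|\rho_h(t,x)|^2\dd t\dd h\le\int_0^Te^{-2qt}\|v(t)\|^2\dd t .
\]
Since $\rho_h(t,x)=0$ unless $x+h\in\Omega$, it remains to integrate over $x\in\Omega-Q$.
\end{proof}

\begin{lemma}\label{l:translate}
There is $\Gamma=\Gamma(\Omega,\epsilon)\ge1$ with the following property. For any integer $n\ge1$, any $w\in L^2(\Omega)$, any compact operator $V$ on $L^2(\R^d)$, and any measurable family $(g_h)_{h\in Q}$ in $L^2(\R^d)$,
\[
\|w\|^2\le\Gamma^n\int_Q\big(\mu_{n^d}(V)^2\|g_h\|^2+\|w^h-Vg_h\|^2\big)\dd h .
\]
\end{lemma}

\begin{proof}
For a polynomial $G$ in $d$ variables, let $|G|$ be the Euclidean norm of its coefficients and $m(G)$ the sum of its partial degrees. The Mahler measure $M(G)$, which is the geometric mean of the modulus of $G$ on the unit torus, is multiplicative and satisfies $2^{-m(G)}|G|\le M(G)\le|G|$ \cite{Mahler}. Therefore
\begin{equation}\label{e:Mahler}
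|G_1G_2|\ge2^{-m(G_1)-m(G_2)}|G_1|\,|G_2| .
\end{equation}

Let $\delta=\ell/n$, let $L$ be the diameter of $\Omega$, and let $c=(c_j)$ be a unit vector indexed by $j\in\{0,\dots,n-1\}^d$. For fixed $x$, the array $(w(x+k\delta))_{k\in\Z^d}$ is, after a shift of indices, the coefficient array of a polynomial with partial degrees at most $L/\delta$. Passing from $w$ to $\sum_jc_jw^{j\delta}$ convolves this array with the reflection of $c$. Apply \eqref{e:Mahler}, square, and integrate over $x\in[0,\delta)^d$ to get
\begin{equation}\label{e:indep}
\Big\|\sum_jc_jw^{j\delta}\Big\|^2\ge4^{-dn(1+L/\ell)}\|w\|^2 .
\end{equation}

There is a subspace $F$ of dimension less than $n^d$ such that $\dist(Vg,F)\le\mu_{n^d}(V)\|g\|$ for all $g$. Given $h\in[0,\delta)^d$, the $n^d$ orthogonal projections of the $w^{h+j\delta}$ on $F$ are linearly dependent. Choose the unit vector $c$ so that $\sum_jc_jw^{h+j\delta}$ is orthogonal to $F$. By \eqref{e:indep}, translation invariance of the norm, and the Cauchy--Schwarz inequality,
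\[
4^{-dn(1+L/\ell)}\|w\|^2\le\sum_j\dist(w^{h+j\delta},F)^2 .
\]
Integration over $h\in[0,\delta)^d$ gives
\[
(\ell/n)^d\,4^{-dn(1+L/\ell)}\|w\|^2\le\int_Q\dist(w^h,F)^2\dd h .
\]
Since $\dist(w^h,F)\le\mu_{n^d}(V)\|g_h\|+\|w^h-Vg_h\|$, the lemma follows.
\end{proof}

From now on, put
\[
\Gamma_1=e^4\,\Gamma\,(1+|Q|+|\Omega-Q|).
\]
This constant depends only on $\Omega$ and $\epsilon$.

\subsection{Processes that hit points}

\begin{lemma}\label{l:trace}
Let $d=1$ and suppose \eqref{e:Kesten} holds.
\begin{enumerate}
\item Let $D$ be bounded and open, $q>0$, and let $R^D_z$ be the resolvent of $e^{-qt}P^D_t$. Then $\tr\Re R^D_z\le|D|\,\|u^q\|_\infty$ for $\Re z>0$.
\item If $X$ has unbounded variation, then $\theta(X)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $|R^D_zf(x)|\le\int u^q(y-x)|f(y)|\dd y$, so $|\langle R^D_zf,f\rangle|\le\|u^q\|_\infty\|f\|_1^2$. Take a finite partition of $D$ into sets $D_i$ of positive measure, and let $e_i=|D_i|^{-1/2}\one_{D_i}$. Then
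\[
\sum_i\Re\langle R^D_ze_i,e_i\rangle\le\|u^q\|_\infty\sum_i|D_i|=|D|\,\|u^q\|_\infty .
\]
Along dyadic partitions, the spans of the $e_i$ increase to a dense subspace. As $\Re R^D_z\ge0$, the left side increases to its trace.

(b) In this case $0$ is regular for itself, and $u^q$ has a continuous version, which attains its maximum at $0$ (\cite{Bret}; \cite{Bertoin}, Section II.5). For $q>1$, the resolvent equation gives
\[
u^1(0)-u^q(0)=(q-1)\int u^q(y)u^1(-y)\dd y .
\]
As $q\to\infty$, the measure $(q-1)u^q(y)\dd y$ converges weakly to the unit mass at $0$. So the right side tends to $u^1(0)$, and $u^q(0)\to0$.
\end{proof}

\section{Proof of main results}\label{s:proof}

\subsection{Reduction to an approximate inequality}

Theorem \ref{t:line} depends on the following criterion, whose proof occupies Section \ref{s:abstract}.

\begin{prop}\label{p:abstract}
Let $(S_t)$ be a strongly continuous semigroup on a separable complex Hilbert space $H$, with generator $A$ and resolvent $R_z$. Let $\Ob$ be a bounded operator on $H$, and put $N(\varphi)^2=\int_0^\infty\|\Ob S_t\varphi\|^2\dd t$. Suppose that
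\begin{equation}\label{e:hyp1}
\|S_t\|\le e^{-t}\quad(t\ge0),\qquad\tr\Re R_z\le1\quad(\Re z>0),
\end{equation}
and that for some $s,\gamma>0$,
\begin{equation}\label{e:hyp2}
\|S_s\varphi\|\le e^{-n}\|\varphi\|+e^{\gamma n}N(\varphi),\qquad\varphi\in H,\ n=1,2,\dots
\end{equation}
Then, with $T_0=23+8(\gamma+1)(s+20)$,
\[
\|S_{T_0}\varphi\|^2\le8\int_0^{T_0}\|\Ob S_t\varphi\|^2\dd t,\qquad\varphi\in H.
\]
\end{prop}

\subsection{Proofs of theorems}

\begin{proof}[Proof of Theorem \ref{t:line}]
First suppose that
\begin{equation}\label{e:normal}
|\Omega|\,\|u^q\|_\infty\le1\quad\text{for some }q\ge1 .
\end{equation}
Let $S_t=e^{-qt}P^\Omega_t$ and $\Ob=\one_\omega$. By Lemma \ref{l:trace}(a), \eqref{e:hyp1} holds. We verify \eqref{e:hyp2} with
\[
s=e^2\Gamma_1,\qquad\gamma=\tfrac12\log\Gamma_1 .
\]

Fix $n\ge1$, and put $\kappa=n/s$ and $m(t)=(\kappa t)^ne^{-\kappa t}/n!$, so that $0\le m\le1$. For $\eta\in\R$ and $z=\kappa+\ii\eta$, define
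\[
w=\kappa^n(R^\Omega_z)^{n+1}\varphi=\int_0^\infty e^{-\ii\eta t}m(t)S_t\varphi\dd t,\qquad
V=(\kappa R^J_z)^n,\qquad g_h=R^J_z(\varphi^h).
\]
With $\rho_h$ as in Lemma \ref{l:compare},
\[
w^h-Vg_h=\int_0^\infty e^{-\ii\eta t}m(t)e^{-qt}\rho_h(t)\dd t .
\]
By \eqref{e:HS} and Lemma \ref{l:trace}(a), $\|\kappa R^J_z\|_\HS^2\le\kappa$. So \eqref{e:Horn} gives $\mu_n(V)^2\le(\kappa/n)^n=s^{-n}$, uniformly in $\eta$. Apply Lemma \ref{l:translate} for each $\eta$ and integrate over $\eta\in\R$. By Plancherel's theorem and Lemma \ref{l:compare},
\[
\int_0^\infty m(t)^2\|S_t\varphi\|^2\dd t
\le\Gamma^n\Big(s^{-n}\frac{|Q|}{2\kappa}\|\varphi\|^2+|\Omega-Q|\,N(\varphi)^2\Big).
\]
For $t\le s$, we have $m(t)\ge e^{-n}(t/s)^n$ and $\|S_t\varphi\|\ge\|S_s\varphi\|$. The left side is thus at least $se^{-2n}(2n+1)^{-1}\|S_s\varphi\|^2\ge se^{-4n}\|S_s\varphi\|^2$. Since $1/(2\kappa)\le s$ and $s\ge1$,
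\[
\|S_s\varphi\|^2\le\Gamma_1^n\big(s^{-n}\|\varphi\|^2+N(\varphi)^2\big)
=e^{-2n}\|\varphi\|^2+e^{2\gamma n}N(\varphi)^2 .
\]
This proves \eqref{e:hyp2}. Proposition \ref{p:abstract} now gives \eqref{e:obs}, with $C=8e^{2qT_0}$, at a time $T_0$ that depends only on $\Omega$ and $\epsilon$.

In general, put $K=T_0|\Omega|$. Given $T>K\theta(X)$, choose $\delta$ with $|\Omega|\theta(X)<\delta<T/T_0$. The process $(X_{\delta t})_{t\ge0}$ has resolvent densities $\delta^{-1}u^{q/\delta}$, so it satisfies \eqref{e:normal} for large $q$. Hence $X$ satisfies \eqref{e:obs} at time $\delta T_0<T$. The last assertion of the theorem is Lemma \ref{l:trace}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:space}]
The function $v(t)=(e^2|\Omega|\,\|p_t\|_\infty)^{1/d}$ is nonincreasing, and it is integrable on $(0,1)$. For integers $j\ge0$ with $2^j\ge v(1)$, put
\[
\delta_j=4^{-j}+|\{t\in(0,1):v(t)>2^j\}| .
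\]
Then $v(\delta_j)\le2^j$ and $\sum_j2^j\delta_j<\infty$. Fix an integer $k\ge\log\Gamma_1$, and set
\[
s_j=2^{j+1}k\delta_j,\qquad t_j=\sum_{i\ge j}s_i .
\]
Note that $t_j\downarrow0$.

Write $n=2^j$. The kernel of $P^J_t$ is at most $p_t(y-x)$, so
\[
\|P^J_{\delta_j}\|_\HS^2\le|\Omega|\,\|p_{\delta_j}\|_\infty\le e^{-2}n^d .
\]
By \eqref{e:Horn} and contractivity, $\mu_{n^d}(P^J_t)\le e^{-kn}$ for $t\ge kn\delta_j=s_j/2$. Apply Lemma \ref{l:translate} with $w=P^\Omega_t\varphi$, $V=P^J_t$, and $g_h=\varphi^h$. Average over $t\in[s_j/2,s_j]$, and use Lemma \ref{l:compare} and $2/s_j\le n$. The result is
\[
\|P^\Omega_{s_j}\varphi\|^2\le\Gamma_1^n\Big(e^{-2kn}\|\varphi\|^2+\int_0^{s_j}\|\one_\omega P^\Omega_t\varphi\|^2\dd t\Big).
\]
Replace $\varphi$ by $P^\Omega_{t_{j+1}}\varphi$. As $e^{-2k}\le\Gamma_1^{-2}$,
\[
\Gamma_1^{-2^j}\|P^\Omega_{t_j}\varphi\|^2-\Gamma_1^{-2^{j+1}}\|P^\Omega_{t_{j+1}}\varphi\|^2
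\le\int_{t_{j+1}}^{t_j}\|\one_\omega P^\Omega_t\varphi\|^2\dd t .
\]
Summing from $j$ to infinity gives \eqref{e:obs} at time $t_j$ with $C=\Gamma_1^{2^j}$. Since $t_j\to0$, the first assertion follows.

If $\|p_t\|_\infty=O(t^{-d/\alpha})$, then $\delta_j=O(2^{-\alpha j})$ and $t_j=O(2^{-(\alpha-1)j})$. The least admissible $j$ with $t_j\le T$ then has $2^j=O(T^{-1/(\alpha-1)})$, which gives the bound on the control.
\end{proof}

\subsection{Proofs of the corollary and the counterexample}

The negative parts of Corollary \ref{c:stable} adapt two devices of Koenig, namely wave packets \cite{Koenig2} and Runge approximation \cite{Koenig1}, to killed processes.

\begin{proof}[Proof of Corollary \ref{c:stable}]
As $|\xi|\to\infty$, the integrand in \eqref{e:Kesten} is $O(|\xi|^{-\alpha})$ if $\alpha>1$. It is $O(|\xi|^{-1}\log^{-2}|\xi|)$ if $\alpha=1$ and $\beta\ne0$, and $O(|\xi|^{\alpha-2})$ if $\alpha<1$ and $b\ne0$. In the remaining cases it is of exact order $|\xi|^{-\alpha}$ with $\alpha\le1$. So $X$ hits points exactly in cases (a) and (b). Since $X$ has unbounded variation in case (a), Theorem \ref{t:line} gives all the positive assertions.

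For the negative ones, suppose \eqref{e:obs} holds at time $T$. Let $U$ be a bounded continuous function with $U(t,x)=\E\,U(0,x+X_t)$, and put
\[
\eta(U)=\sup\{|U(t,x)|:0\le t\le T,\ x\notin(\epsilon,1-\epsilon)\}.
\]
Let $\varphi=\one_\Omega U(0,\cdot)$. The strong Markov property at $\tau_\Omega(x)$ shows that $|U(t,x)-P^\Omega_t\varphi(x)|\le\eta(U)$ for $x\in\Omega$ and $t\le T$. So \eqref{e:obs} implies
\begin{equation}\label{e:free}
\|U(T,\cdot)\|_{L^2(0,1)}\le C'\eta(U),
\end{equation}
with $C'$ independent of $U$. We show that \eqref{e:free} fails in each of the following two cases.

\emph{Case $\alpha<1$ and $|b|T<1-2\epsilon$.} This includes $b=0$ with any $T$. For $\xi>0$, we have $\Psi(\xi)=a\xi^\alpha-\ii b\xi$ with $\Re a>0$. Choose $x_0\in\R$ and $r>0$ such that $v:=x-x_0+bt$ satisfies $|v|\ge r$ whenever $0\le t\le T$ and $x\notin(\epsilon,1-\epsilon)$. Let
\[
U_n(t,x)=\frac1{n!}\int_0^\infty\xi^ne^{-\xi}e^{\ii\xi(x-x_0)-t\Psi(\xi)}\dd\xi
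=\frac1{n!}\int_0^\infty\xi^ne^{-(1-\ii v)\xi-ta\xi^\alpha}\dd\xi .
\]
Rotating the path of integration to the ray $\xi=\zeta/(1-\ii v)$, $\zeta>0$, gives
\[
|U_n(t,x)|\le A_n(1+v^2)^{-(n+1)/2},\qquad
A_n=\frac1{n!}\int_0^\infty\zeta^ne^{-\zeta+T|a|\zeta^\alpha}\dd\zeta .
\]
Because $\zeta^\alpha=o(\zeta)$, we have $A_n=e^{o(n)}$. Thus both $\eta(U_n)$ and the $L^2$ norm of $U_n(T,\cdot)$ outside $(0,1)$ are exponentially small in $n$. On the other hand, Plancherel's theorem and Stirling's formula, applied on $n\le\xi\le n+1$, give $\|U_n(T,\cdot)\|_{L^2(\R)}\ge e^{-o(n)}$. This contradicts \eqref{e:free}.

\emph{Case $\alpha=1$ and $\beta=0$.} Now $\Psi(\xi)=a\xi$ for $\xi>0$, with $\Re a>0$. For $k\ge1$, the function $(z+\ii)^{-k}$ is a constant multiple of $\int_0^\infty\xi^{k-1}e^{\ii\xi(z+\ii)}\dd\xi$. So $U(t,x)=F(x+\ii at)$ is admissible in \eqref{e:free} whenever $F$ is a polynomial in $(z+\ii)^{-1}$. Fix a nondegenerate closed interval $I\subset(\epsilon,1-\epsilon)$, and let
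\[
K_0=\{x+\ii at:x\notin(\epsilon,1-\epsilon),\ 0\le t\le T\}\cup\{\infty\},\qquad
K_1=I+\ii aT .
\]
These are disjoint compact subsets of the Riemann sphere. The complement of their union is connected and contains $-\ii$. By Runge's theorem, $F$ can be taken arbitrarily close to $0$ on $K_0$ and to $1$ on $K_1$. Again \eqref{e:free} fails.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:collar}]
Take a real $\varphi\in C^\infty[0,1]$ with $\varphi(x)=x$ near $0$, $\varphi=0$ on $[r,1]$, and $\int_0^1\varphi=0$. The Volterra equation
\[
k(x)+\int_0^x\varphi''(x-y)k(y)\dd y=-\varphi^{(4)}(x)
\]
has a real continuous solution on $[0,1]$. The function $G(x)=\varphi''(x)+\int_0^x\varphi(x-y)k(y)\dd y$ satisfies $G''=0$ and $G(0)=G'(0)=0$, so $G=0$.

Let $\nu(y)=1+\|k\|_\infty+k(-y)\one_{\{y<0\}}$ for $|y|<1$, and $\nu(y)=0$ otherwise. Let $X$ be $\sqrt2$ times a standard Brownian motion, plus an independent compound Poisson process with L\'evy density $\nu$. Put $\lambda=\int\nu$. The generator of $P^\Omega_t$ is a bounded perturbation of the Dirichlet Laplacian, so $\varphi$ is in its domain. It maps $\varphi$ to
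\[
\varphi''+\int\varphi(\cdot+y)\nu(y)\dd y-\lambda\varphi
=G+(1+\|k\|_\infty)\int_0^1\varphi-\lambda\varphi=-\lambda\varphi .
\]
Hence $P^\Omega_t\varphi=e^{-\lambda t}\varphi$, which is nonzero and vanishes on $\omega$. So \eqref{e:obs} fails for every $T$, and $-X$ is the required process.
\end{proof}

\section{Observability under a trace condition}\label{s:abstract}

This section proves Proposition \ref{p:abstract}. We first obtain an inequality on finite sums of generalized eigenspaces, with constants that do not depend on the sum. We then show that these spaces capture every trajectory from time $3$ on.

\subsection{Proof of the criterion}

By \eqref{e:HS} and \eqref{e:hyp1}, the resolvent is compact. Let $E$ be a finite sum of generalized eigenspaces of $A$. It is finite dimensional and invariant under $S_t$, and on $E$ the operator $S_t=e^{tA}$ is defined for all real $t$. Let $\lambda_1,\dots,\lambda_p$ be the eigenvalues of $-A|_E$, repeated according to algebraic multiplicity, and put $a_j=\Re\lambda_j\ge1$. For a set $\Lambda\subset[1,\infty)$, let $E_\Lambda$ be the sum of the generalized eigenspaces in $E$ with $a_j\in\Lambda$, and let
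\[
B_\Lambda(z)=\prod_{j:\,a_j\in\Lambda}\frac{z+\lambda_j}{z-\bar\lambda_j}.
\]
This function has modulus $1$ on the imaginary axis and at most $1$ to its left. By the Cayley--Hamilton theorem, $B_\Lambda(A)=0$ on $E_\Lambda$.

The proof uses three lemmas, which are proved in the next subsection.

\begin{lemma}\label{l:weight}
Let $\sigma>0$ and $\varphi\in E_\Lambda$. Put $y(t)=Ge^{tA}\varphi$, where $G$ is a bounded operator on $H$.
\begin{enumerate}
\item If $\Lambda\subset[2\sigma,\infty)$, then $\int_0^\infty e^{2\sigma t}\|y(t)\|^2\dd t\le e^{36\sigma}\int_0^\infty\|y(t)\|^2\dd t$.
\item If $\Lambda\subset[1,\sigma/2]$, then $\int_{-\infty}^0e^{2\sigma t}\|y(t)\|^2\dd t\le e^{36\sigma}\int_0^\infty\|y(t)\|^2\dd t$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:interp}
Let $\sigma,t>0$ and $\Lambda\subset[2\sigma,\infty)$. There is a holomorphic function $r$ on $\{\Re z<0\}$ such that $|r|\le e^{-\sigma(t-18)}$ and $r(A)=S_t$ on $E_\Lambda$.
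\end{lemma}

\begin{lemma}\label{l:complete}
Let $H_1$ be the closed span of all generalized eigenvectors of $A$. Then $S_3H\subset H_1$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:abstract}]
Put $\nu=2(\gamma+1)(s+20)$ and $t_1=20+4\nu$, so that $T_0=t_1+3$.

\emph{Step 1.} We claim that for $M\ge1$,
\begin{equation}\label{e:spectral}
\|\psi\|\le e^{\nu M}N(\psi),\qquad\psi\in E_{[1,M)} .
\end{equation}
Apply Lemma \ref{l:weight}(b) to $S_s\psi$, with $G=I$ and $\sigma=2M$. For $t\le-s$ we have $\|e^{(t+s)A}\psi\|\ge\|\psi\|$. Therefore
\[
\frac{e^{-2\sigma s}}{2\sigma}\|\psi\|^2\le e^{36\sigma}\int_0^\infty\|S_{t+s}\psi\|^2\dd t\le\frac{e^{36\sigma}}2\|S_s\psi\|^2 ,
\]
and so $\|\psi\|\le e^{\sigma(s+19)}\|S_s\psi\|$. Take $n=\lceil\sigma(s+19)\rceil+1$, which is at most $\sigma(s+20)$ because $\sigma\ge2$. By \eqref{e:hyp2},
\[
\|\psi\|\le e^{n-1}\|S_s\psi\|\le e^{-1}\|\psi\|+e^{(\gamma+1)n-1}N(\psi).
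\]
Absorbing the first term on the right gives \eqref{e:spectral}.

\emph{Step 2.} If $F$ is bounded and holomorphic on $\{\Re z<0\}$, then
\begin{equation}\label{e:vN}
N(F(A)\varphi)\le\|F\|_\infty N(\varphi),\qquad\varphi\in E .
\end{equation}
Indeed, for $\delta>0$, $(N(\varphi)^2+\delta\|\varphi\|^2)^{1/2}$ is a Hilbert norm on $E$ for which the $S_t$, $t\ge0$, are contractions. Von Neumann's inequality, applied to the Cayley transform of $A|_E$, bounds $F(A)$ by $\|F\|_\infty$ in this norm. Now let $\delta\to0$.

\emph{Step 3.} For $k\ge0$, let $r_k$ be given by Lemma \ref{l:interp} with $t=t_1$, $\sigma=2^{k-1}$, and $\Lambda=[2^k,\infty)$. When $E_{[2^k,\infty)}=\{0\}$, take $r_k=0$. Then $r_0(A)=S_{t_1}$ on all of $E$. So for $\varphi\in E$,
\[
S_{t_1}\varphi=\sum_{k\ge0}\psi_k,\qquad\psi_k=(r_k-r_{k+1})(A)\varphi ,
\]
where the sum is finite. The operators $r_k(A)$ and $r_{k+1}(A)$ agree on $E_{[2^{k+1},\infty)}$, and both preserve the complementary space $E_{[1,2^{k+1})}$. Hence $\psi_k\in E_{[1,2^{k+1})}$. By \eqref{e:spectral} and \eqref{e:vN},
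\[
\|\psi_k\|\le e^{\nu2^{k+1}}\cdot2e^{-2^{k-1}(t_1-18)}N(\varphi)=2e^{-2^k}N(\varphi).
\]
Summing over $k$ gives $\|S_{t_1}\varphi\|\le2N(\varphi)$.

\emph{Step 4.} Apply Lemma \ref{l:weight}(a) with $G=\Ob$, $\sigma=1/2$, and $\Lambda=[1,\infty)$. It shows that $\int_{19}^\infty\|\Ob S_t\varphi\|^2\dd t\le e^{-1}N(\varphi)^2$ for $\varphi\in E$. Together with Step 3, this gives
\[
\|S_{t_1}\varphi\|^2\le8\int_0^{19}\|\Ob S_t\varphi\|^2\dd t .
\]
The constants do not depend on $E$, so the inequality extends by continuity to $H_1$. By Lemma \ref{l:complete}, it applies to $S_3\varphi$ for every $\varphi\in H$. Since $T_0=t_1+3\ge22$, the proof is complete.
\end{proof}

\subsection{Proofs of lemmas}

The first two lemmas follow from a lower bound on $B_\Lambda$. For $\Re z>0$, the trace of $R_z|_E$ is $\sum_j(z+\lambda_j)^{-1}$. Computing this trace in an orthonormal basis of $E$, and using $\Re R_z\ge0$ and \eqref{e:hyp1}, we get
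\[
\sum_j\Re\frac1{z+\lambda_j}\le1 .
\]
Suppose that $\Lambda$ does not meet $(\sigma/2,2\sigma)$. For $a_j\in\Lambda$ we then have $|a_j-\sigma|\ge(a_j+\sigma)/3$. Hence, with $z=-\sigma+\ii\eta$,
\[
\Big|\frac{z-\bar\lambda_j}{z+\lambda_j}\Big|^2
=1+\frac{4a_j\sigma}{(a_j-\sigma)^2+(\eta+\operatorname{Im}\lambda_j)^2}
\le1+36\sigma\Re\frac1{\sigma+\ii\eta+\lambda_j}.
\]
Multiplying these inequalities gives
\begin{equation}\label{e:Blaschke}
|B_\Lambda(z)|\ge e^{-18\sigma}\qquad\text{for }\Re z=-\sigma .
\end{equation}

\begin{proof}[Proof of Lemma \ref{l:weight}]
Let $Y(z)=G(z-A)^{-1}\varphi$. The rational function $B_\Lambda Y$ has no poles in $\{\Re z\le0\}$ and is $O(1/|z|)$ at infinity. It therefore belongs to the Hardy space $H^2$ of the left half-plane, so its $L^2$ norm on the line $\Re z=-\sigma$ is at most its norm on the imaginary axis. By \eqref{e:Blaschke} and Plancherel's theorem,
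\[
\int_\R\|Y(-\sigma+\ii\eta)\|^2\dd\eta\le e^{36\sigma}\int_\R\|Y(\ii\eta)\|^2\dd\eta
=2\pi e^{36\sigma}\int_0^\infty\|y(t)\|^2\dd t .
\]
On the line $\Re z=-\sigma$, $Y(z)$ equals $\int_0^\infty e^{-zt}y(t)\dd t$ in case (a), and $-\int_{-\infty}^0e^{-zt}y(t)\dd t$ in case (b). A second use of Plancherel's theorem gives both claims.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:interp}]
Write $B=B_\Lambda$ and $g(w)=e^{tw}/B(w)$. The function $g$ is bounded and holomorphic on the strip $-3\sigma/2\le\Re w\le0$. For $\sigma/2\le c\le3\sigma/2$, and for $\Re z\le0$ with $\Re z\ne-c$, define
\[
I_c(z)=\frac1{2\pi\ii}\int_{-c-\ii\infty}^{-c+\ii\infty}g(w)\,\frac{2\sigma}{(z-w)(2\sigma-z+w)}\dd w .
\]
The pole at $w=z-2\sigma$ lies to the left of all these lines. By the residue theorem, $I_{3\sigma/2}=I_{\sigma/2}+g$ for $-3\sigma/2<\Re z<-\sigma/2$. Hence the formulas
\[
r(z)=
\begin{cases}
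B(z)I_{3\sigma/2}(z),&-3\sigma/2<\Re z\le0,\\
B(z)I_{\sigma/2}(z)+e^{tz},&\Re z<-\sigma/2,
\end{cases}
\]
define a function that is holomorphic in the left half-plane and continuous up to its boundary. The second formula shows that $r(A)=S_t$ on $E_\Lambda$, because $B(A)=0$ there.

The first formula is bounded for $-\sigma\le\Re z\le0$, and the second for $\Re z\le-\sigma$. By the Phragm\'en--Lindel\"of principle, it suffices to estimate $r$ on the imaginary axis. There $I_{3\sigma/2}=I_\sigma$ and $|B|=1$, so \eqref{e:Blaschke} gives
\[
|r(z)|\le\frac{e^{-\sigma t+18\sigma}}{2\pi}\int_\R\frac{2\sigma}{\sigma^2+\eta^2}\dd\eta=e^{-\sigma(t-18)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:complete}]
Let $\Pi$ be the orthogonal projection on $H_1^\perp$. For an integer $n\ge1$, put $\kappa=n/3$ and $V=\kappa\Pi R_\kappa\Pi$. Since $H_1$ is invariant under $R_\kappa$, we have $\Pi(\kappa R_\kappa)^n=V^n$. By \eqref{e:HS} and \eqref{e:hyp1}, $\|V\|_\HS^2\le\kappa$.

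The compact operator $V$ has no nonzero eigenvalue. Otherwise $V^*f=\bar\zeta f$ for some $\zeta\ne0$ and some nonzero $f\in H_1^\perp$. As $H_1^\perp$ is invariant under $R_\kappa^*$, this means that $\kappa R_\kappa^*f=\bar\zeta f$. Let $\Pi_\zeta$ be the Riesz projection of $\kappa R_\kappa$ at $\zeta$. Its range lies in $H_1$, and $\Pi_\zeta^*f=f$. So $\|f\|^2=\langle f,\Pi_\zeta f\rangle=0$, a contradiction.

For a Hilbert--Schmidt operator with spectrum $\{0\}$, Carleman's inequality (\cite{DS}, Theorem XI.6.27) states that
\[
\|(I-wV)^{-1}\|\le\exp\big\{\tfrac12(1+|w|^2\|V\|_\HS^2)\big\},\qquad w\in\mathbb C .
\]
Cauchy's estimate on the circle $|w|^2=3$ gives $\|V^n\|\le e^{1/2}(e/3)^{n/2}$, which tends to $0$ as $n\to\infty$. By the exponential formula for semigroups, $(\kappa R_\kappa)^n\to S_3$ strongly. Hence $\Pi S_3=0$.
\end{proof}

\end{document}
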